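\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}

\title{Polyhedra of large genus with few faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A polyhedron is a closed surface embedded in Euclidean space $\BE^3$ and made up of planar simple polygons, two of which may share several edges. We prove that the largest genus of a polyhedron with at most $n$ faces is of order $n^3$, and that the same holds for the largest number of edges. Moreover, for every large $g$, the least number of faces of a polyhedron of genus $g$ lies between $2.88\,g^{1/3}$ and $37\,g^{1/3}$. The examples are trivalent and come from a lattice packing of regular tetrahedra.
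\end{abstract}

\section{Introduction}
\label{intro}

This paper is concerned with the question of how few faces a polyhedron of given genus can have. Our polyhedra are closed surfaces in $\BE^3$ without self-intersections. Their faces are planar simple polygons, convex or not. In particular, faces have no holes, but they may be \emph{overarching}, meaning that two of them may have more in common than a single vertex or edge (see Gr\"unbaum \& Szilassi~\cite{gs}). We write $n(g)$ for the least number of faces of a polyhedron of genus $g$.

For convex faces, McMullen, Schulz \& Wills~\cite{msw} found polyhedra with $n$ faces whose genus is of order $n\log n$, and Arseneva et al.~\cite{ars} showed that the number of edges, and hence the genus, is $O(n^{9/5})$. If the faces may be non-convex but are not overarching, then Euler's formula gives the Heawood bound $g\leq (n-3)(n-4)/12$. This is attained by the tetrahedron and by Szilassi's torus with seven faces~\cite{sz}. With overarching faces the Heawood bound can fail. Mizhaev~\cite{m1} constructed a polyhedron of genus $3$ with only eight faces, and another was found by R\"ost and V\'{\i}gh; see \cite{m2} for a classification of such small examples. The order of growth of $n(g)$ does not seem to have been determined, and we know of no earlier family in which the genus grows faster than the square of the number of faces.

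Here we show that $n(g)$ is of order $g^{1/3}$. Counting triples of faces gives $g<n^3/24$, and our main result is that this estimate has the right order. For each $N\geq 1$ we construct a polyhedron with
\[ n=32N+16 \quad\mbox{and}\quad g=\tfrac13(2N^3+9N^2-8N). \]
It arises from about $N^3/6$ tetrahedra of a lattice packing, whose facets lie in only $8N+4$ planes. Each vertex of each of these tetrahedra is used to join one of its facets to a coplanar facet of a neighbour. After a slight enlargement, the facets in each plane fuse into a single simple polygon. Related devices occur in Szilassi's torus, which can be built by adding tetrahedra whose facets extend existing faces, and in Vinson's construction~\cite{vi} of polyhedra with a hole in every face, where vertices of one polytope are made to pierce faces of another. Our proofs do not depend on either construction.

Section~\ref{basic} contains the definitions and the upper bound for the genus. In Section~\ref{systems} we explain how families of touching tetrahedra give rise to polyhedra. The packing and the resulting polyhedra are described in Sections~\ref{packing} and~\ref{cubic}, and arbitrary genera are treated in Section~\ref{all}.

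\section{Basic notions}
\label{basic}

A \emph{polyhedron} $P$ is a connected closed surface embedded in $\BE^3$, together with a finite cell decomposition into \emph{vertices}, \emph{edges} and \emph{faces} with the following properties. Each edge is a line segment. Each face is a closed planar disc bounded by a simple polygon. The two faces containing an edge are not coplanar. Finally, the \emph{valence} $d_v$ of each vertex $v$ is at least $3$. We call $P$ \emph{trivalent} if $d_v=3$ for all $v$.

Since the faces are simple polygons, a vertex $v$ lies in $d_v$ distinct faces. Since $P$ is embedded, it is orientable. If $P$ has $n$ faces and genus $g$, then Euler's formula can be written as
\begin{equation}
\label{euler}
\sum_v (d_v-2)=4g+2n-4 .
\end{equation}
In particular, a trivalent polyhedron has $4g+2n-4$ vertices and $6g+3n-6$ edges.

\begin{lemma}
\label{upper}
If a polyhedron has $n$ faces, $e$ edges and genus $g$, then
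\[ 4g+2n-4\leq\binom n3 \quad\mbox{and}\quad e\leq\frac32\binom n3 . \]
In particular, $g<n^3/24$.
\end{lemma}

\begin{proof}
The planes of the faces at a vertex $v$ have no line in common. Otherwise every edge at $v$, being contained in two distinct such planes, would lie on that line, contrary to $d_v\geq3$. Hence three of these faces have linearly independent normals. Each of the other $d_v-3$ faces at $v$ can be exchanged for one of the three so that independence is preserved. This gives $d_v-2$ triples of faces whose planes meet only in $v$. Distinct vertices give distinct triples, so the first inequality follows from \eqref{euler}. The second follows because $2e=\sum_v d_v\leq 3\sum_v(d_v-2)$.
\end{proof}

Throughout, a \emph{tetrahedron} is a solid $3$-simplex. Its triangles are called \emph{facets}, to distinguish them from the faces of the polyhedra that we construct. If $A$ is a tetrahedron and $\ep>0$, then $A^\ep$ denotes the tetrahedron obtained by moving each facet plane of $A$ outwards by the distance $\ep$.

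\section{Systems of tetrahedra}
\label{systems}

Let $A$ and $B$ be tetrahedra with exactly one common point $o$. We consider two kinds of contact at $o$.

The contact is a \emph{crossing} if $o$ lies in the relative interior of an edge of $A$ and in the relative interior of an edge of $B$.

The contact is \emph{flush} if, possibly after interchanging $A$ and $B$, the point $o$ is a vertex of $A$ and lies in the relative interior of an edge of $B$, and if some plane through $o$ contains a facet of $A$ and a facet of $B$ and has $A$ and $B$ on the same side. We then say that the contact \emph{joins} these two facets.

\begin{lemma}
\label{local}
Suppose that $A$ and $B$ have a crossing or a flush contact at the origin $o$. Then the facets of $A$ and $B$ through $o$ determine exactly four half-spaces $h_i\leq0$, where $h_1,\ldots,h_4$ are linear forms of norm $1$. For small $\ep>0$,
\[ A^\ep\cap B^\ep=\{x\mid h_i(x)\leq\ep \mbox{ for } i=1,\ldots,4\}, \]
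and this set is a tetrahedron which shrinks to $o$ as $\ep\to0$.
\end{lemma}

\begin{proof}
In either case there are at most four such half-spaces. Their intersection is a cone which agrees with $A\cap B$ near $o$, and therefore equals $\{o\}$. Hence the set $D$ on which all $h_i\leq1$ is bounded. Since $D$ has interior points and at most four facets, it is a tetrahedron, and there are exactly four half-spaces. The remaining facet inequalities of $A$ and $B$ are strict at $o$, so they hold on $\ep D$ for small $\ep$. Thus $A^\ep\cap B^\ep=\ep D$.
\end{proof}

It follows that any three of the $h_i$ are linearly independent, and that a flush contact joins just one pair of facets.

Now let $\CS$ be a finite non-empty family of tetrahedra in $\BE^3$. Its \emph{contact graph} has the tetrahedra as nodes, two of them being adjacent if they meet. Its \emph{facet graph} has the facets of the tetrahedra as nodes, two of them being adjacent if they are joined by a flush contact. We call $\CS$ a \emph{system} if the following conditions hold.
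\begin{itemize}
\item[(S1)] Any two members of $\CS$ are disjoint, or meet in a single point, at which they have a crossing or a flush contact.
\item[(S2)] No point lies in three members of $\CS$.
\item[(S3)] The contact graph is connected and the facet graph is a forest.
\end{itemize}
These conditions are invariant under affine transformations. If $\CS$ has $k$ members, $f$ flush contacts and $c$ crossings, we set
\begin{equation}
\label{ng}
n(\CS):=4k-f,\qquad g(\CS):=f+c-k+1 .
\end{equation}
Thus $n(\CS)$ is the number of components of the facet graph.

\begin{lemma}
\label{fusion}
Let $\CS$ be a system. For all sufficiently small $\ep>0$, the boundary of $U:=\bigcup_{A\in\CS}A^\ep$ is a trivalent polyhedron with $n(\CS)$ faces and genus $g(\CS)$.
\end{lemma}

\begin{proof}
Choose $\ep$ so small that disjoint members of $\CS$ remain disjoint, that Lemma~\ref{local} applies to every contact, and that the small tetrahedra $A^\ep\cap B^\ep$ belonging to different contacts are disjoint. The last requirement can be met by (S2). Away from these small tetrahedra, $U$ agrees locally with a single $A^\ep$. It remains to describe $\partial U$ near one of them. Write $H_i$ for the half-space $h_i\leq\ep$.

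At a crossing we can number the forms so that $U$ is locally
\[ (H_1\cap H_2)\cup(H_3\cap H_4). \]
The plane $h_1=\ep$ contributes to $\partial U$ the region
\[ \{h_2\leq\ep\}\setminus\{h_3<\ep,\ h_4<\ep\}. \]
So the facet in this plane loses a small triangle based on one of its sides; we call this a \emph{notch}. The same happens in the other three planes. At the four vertices of $A^\ep\cap B^\ep$, the set $U$ has the local form $H_i\cup(H_j\cap H_l)$.

At a flush contact, let $h_1,h_2,h_3$ belong to $A$ and let $h_1,h_4$ belong to $B$. Then $U$ is locally
\[ H_1\cap\bigl((H_2\cap H_3)\cup H_4\bigr), \]
and the four planes contribute the following regions:
\[
\begin{array}{ll}
h_1=\ep:\quad & \{h_4\leq\ep\}\cup\{h_2\leq\ep,\ h_3\leq\ep,\ h_4\geq\ep\},\\[2pt]
h_2=\ep: & \{h_1\leq\ep,\ h_3\leq\ep,\ h_4\geq\ep\},\\[2pt]
h_3=\ep: & \{h_1\leq\ep,\ h_2\leq\ep,\ h_4\geq\ep\},\\[2pt]
h_4=\ep: & \{h_1\leq\ep\}\setminus\{h_2<\ep,\ h_3<\ep\}.
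\end{array}
\]
In other words, each of the three facets of $A^\ep$ loses a corner, one facet of $B^\ep$ receives a notch, and the other facet of $B^\ep$ is unchanged. The latter shares a boundary segment, on the line $h_1=h_4=\ep$, with the truncated facet of $A^\ep$ in the same plane. The vertex $h_1=h_2=h_3=\ep$ of $A^\ep$ disappears, since $U$ agrees with $H_1$ near it. At the other three vertices of $A^\ep\cap B^\ep$, the local forms of $U$ are
\[ H_1\cap(H_2\cup H_4),\qquad H_1\cap(H_3\cup H_4),\qquad (H_2\cap H_3)\cup H_4 . \]

In all cases $\partial U$ is locally a disc. At each of its vertices, three regions in independent planes and three edges meet.

Each facet of each $A^\ep$ is still a closed disc after its corners and notches have been removed, because the removed triangles are small and pairwise disjoint. Two coplanar trimmed facets meet only if they are adjacent in the facet graph, and then they meet in exactly one boundary segment of each. The union of two closed discs which meet in exactly one common boundary arc is again a closed disc. Hence, adding one leaf at a time, we see that each tree of the facet graph yields a single planar disc bounded by a simple polygon. These $4k-f$ discs are the faces of $\partial U$.

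The trimmed facets of one tetrahedron form a connected set, and these sets meet for tetrahedra in contact. So $\partial U$ is connected by (S3), and it is a trivalent polyhedron. A crossing adds four vertices, while a flush contact removes one and adds three. Thus there are $4k+4c+2f$ vertices, and \eqref{euler} shows that the genus is $f+c-k+1$.
\end{proof}

Systems can be combined at the cost of two further faces.

\begin{lemma}
\label{sum}
For any systems $\CS_1$ and $\CS_2$ there is a system $\CS$ with
\[ n(\CS)=n(\CS_1)+n(\CS_2)+2,\qquad g(\CS)=g(\CS_1)+g(\CS_2). \]
\end{lemma}

\begin{proof}
Let $B$ be a tetrahedron, and let $\Pi_1,\Pi_2$ be the parallel planes through a pair of opposite edges $E_1,E_2$ of $B$. For $i=1,2$, choose a facet $G_i$ of $B$ containing $E_i$.

Let $v_i$ be a vertex of the convex hull of $\bigcup\CS_i$, and choose a supporting plane which meets this hull only in $v_i$. A contact point lies in the relative interior of an edge, so $v_i$ is not a contact point. Hence $v_i$ lies in just one member $A_i$ of $\CS_i$, and is a vertex of it. Choose a facet $F_i$ of $A_i$ at $v_i$. Its plane differs from the supporting plane.

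After an affine transformation of $\CS_i$, we may therefore assume that $v_i$ is the midpoint of $E_i$, that the supporting plane is $\Pi_i$ and separates $\CS_i$ from $B$, and that $F_i$ and $G_i$ are coplanar with $A_i$ and $B$ on the same side. Then the only new contacts in $\CS:=\CS_1\cup\CS_2\cup\{B\}$ are two flush contacts, joining $F_1$ to $G_1$ and $F_2$ to $G_2$. So $\CS$ is a system, and the formulas follow from \eqref{ng}.
\end{proof}

\section{A lattice packing of tetrahedra}
\label{packing}

By \eqref{ng}, a system with few faces must have nearly four flush contacts for each tetrahedron. We now describe a packing in which this is the case.

Let $e_0,\ldots,e_3$ be the standard basis of $\BR^4$, with all indices taken modulo $4$. Fix an integer $N\geq1$, and identify $\BE^3$ with the hyperplane
\[ x_0+x_1+x_2+x_3=3N+2 . \]
Define vectors $u_i$ and linear forms $\lambda_i$ by
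\[ u_i:=2e_{i+1}+e_{i+2},\qquad
\lambda_i(x):=4x_i-8x_{i+1}+x_{i+2}-2x_{i+3}. \]
Then
\begin{equation}
\label{dual}
\lambda_i(u_i)=-15,\qquad \lambda_i(u_j)=0\quad (j\neq i),
\end{equation}
so the $u_i$ are linearly independent. Let
\[ M:=\{m\in\BZ^4\mid m_i\geq0 \mbox{ for all } i,\ \ m_0+m_1+m_2+m_3=N\}, \]
and let $T:=\conv\{2e_0,2e_1,2e_2,2e_3\}$. For $m\in M$ put
\[ z(m):=\sum_i m_iu_i,\qquad
T(m):=z(m)+T=\{x\in\BE^3\mid x_j\geq z(m)_j \mbox{ for all } j\}. \]
The vertices of $T(m)$ are the points $p_i(m):=z(m)+2e_i$. We write $F_i(m)$ for the facet of $T(m)$ on which $x_{i-1}$ is minimal. It contains $p_i(m)$ and lies in the plane
\begin{equation}
\label{plane}
x_{i-1}=m_{i+1}+2m_{i+2}.
\end{equation}

\begin{lemma}
\label{contacts}
The tetrahedra $T(m)$, with $m\in M$, satisfy {\rm(S1)} and {\rm(S2)}. Two distinct tetrahedra $T(m)$ and $T(m')$ meet if and only if, possibly after interchanging $m$ and $m'$, one of the following holds.
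\begin{itemize}
\item[\rm(a)] $m'=m+e_{i-1}-e_i$ for some $i$. Then the contact is flush, occurs at $p_i(m)$, and joins $F_i(m)$ to $F_i(m')$.
\item[\rm(b)] $m'=m-e_0+e_1-e_2+e_3$. Then the contact is a crossing.
\end{itemize}
\end{lemma}

\begin{proof}
Define the \emph{weight} of $x\in\BZ^4$ to be the residue of $x_0+3x_1+4x_2+2x_3$ modulo $5$. Then $e_i$ has weight $3^i$. Hence each $u_i$, and so each $z(m)$, has weight $0$. The ten integral points of $T$ are its vertices and the midpoints of its edges. They fall into the five pairs
\begin{equation}
\label{pairs}
\{2e_i,\ e_{i+1}+e_{i+2}\}\quad(i=0,1,2,3),\qquad \{e_0+e_2,\ e_1+e_3\}.
\end{equation}
The two points of a pair have equal weight, and the weights of the five pairs are $2,1,3,4,0$, respectively.

Let $m\neq m'$, and write $z:=z(m)$ and $z':=z(m')$. The set $T(m)\cap T(m')$ is given in $\BE^3$ by the inequalities $x_j\geq\max(z_j,z_j')$. If it is non-empty, then it contains an integral point $x$. Now $y:=x-z$ and $y':=x-z'$ are distinct integral points of $T$ of equal weight, so they form one of the pairs \eqref{pairs}. In each pair the two vectors have disjoint supports. Hence $x_j=\max(z_j,z'_j)$ for all $j$, and $x$ is the only common point of $T(m)$ and $T(m')$. It lies in no third tetrahedron, because no weight occurs three times in \eqref{pairs}.

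We have $z'-z=y-y'$, and the differences within the pairs are
\[ 2e_i-e_{i+1}-e_{i+2}=u_{i-1}-u_i,\qquad
e_0+e_2-e_1-e_3=-u_0+u_1-u_2+u_3 . \]
Since the $u_i$ are independent, this gives the alternatives (a) and (b). Conversely, in each of these cases $z+y=z'+y'$ is a common point.

In case (a), the point $x$ is the vertex $p_i(m)$ of $T(m)$ and the midpoint of an edge of $T(m')$. Moreover, $y_{i-1}=y'_{i-1}=0$. So $F_i(m)$ and $F_i(m')$ lie in one plane through $x$, with both tetrahedra on the same side. In case (b), the point $x$ is the midpoint of an edge of each tetrahedron.
\end{proof}

The facet graph of this family is now easy to describe. Fix $i$, $m_{i+1}$ and $m_{i+2}$, and order the corresponding facets $F_i(m)$ by decreasing $m_i$. By Lemma~\ref{contacts}(a) they form a path, and this path is a component of the facet graph. We call it a \emph{chain of type $i$}. Its last facet has $m_i=0$, and we call the vertex $p_i(m)$ of this facet the \emph{tip} of the chain.

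There are $4\binom{N+2}{2}$ chains, which is too many for our purpose. The next lemma will allow us to connect all the chains in one plane by a single further tetrahedron.

\begin{lemma}
\label{support}
The inequality $\lambda_i\leq8$ holds on every $T(m)$. Equality holds at a point of $T(m)$ if and only if $m_i=0$ and the point is $p_i(m)$. Moreover, $\lambda_i\leq2$ at the tips of all chains whose type is not $i$.
\end{lemma}

\begin{proof}
By \eqref{dual}, the values of $\lambda_i$ at $p_i(m),p_{i+1}(m),p_{i+2}(m),p_{i+3}(m)$ are
\[ 8-15m_i,\quad -16-15m_i,\quad 2-15m_i,\quad -4-15m_i, \]
respectively. All the assertions follow.
\end{proof}

\section{Polyhedra of cubic genus}
\label{cubic}

By \eqref{plane}, the chains of type $i$ lie in the planes $x_{i-1}=h$ with $h=0,1,\ldots,2N$, and each of these values occurs. By Lemma~\ref{support}, the tips of the chains in such a plane lie on the line
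\[ L_{i,h}:=\{x\in\BE^3\mid x_{i-1}=h,\ \lambda_i(x)=8\}. \]
Consider the convex hull of these tips, for each of the $4(2N+1)$ pairs $(i,h)$. These hulls are pairwise disjoint. Indeed, two of the same type lie in distinct parallel planes, while $\lambda_i=8$ on those of type $i$ and $\lambda_i\leq2$ on all the others. We can therefore choose pairwise disjoint closed segments $\sigma_{i,h}\subset L_{i,h}$ of positive length, each containing the corresponding tips in its relative interior.

For each $(i,h)$, choose two points $a$ and $b$ near the midpoint of $\sigma_{i,h}$ with
\[ \lambda_i(a)>8,\quad a_{i-1}=h,\qquad \lambda_i(b)>8,\quad b_{i-1}>h, \]
and define the \emph{bar}
\[ B_{i,h}:=\conv(\sigma_{i,h}\cup\{a,b\}). \]
This is a tetrahedron with $\sigma_{i,h}$ as an edge. It lies in the half-space $x_{i-1}\geq h$, and has a facet $G_{i,h}$ in the plane $x_{i-1}=h$. We take the points $a$ and $b$ so close to the segments that the bars are pairwise disjoint. Let $\CS_N$ consist of the tetrahedra $T(m)$, with $m\in M$, and all the bars.

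\begin{lemma}
\label{issystem}
The family $\CS_N$ is a system, with
\[ n(\CS_N)=32N+16,\qquad g(\CS_N)=\tfrac13(2N^3+9N^2-8N). \]
\end{lemma}

\begin{proof}
The bar $B_{i,h}$ meets the half-space $\lambda_i\leq8$ exactly in $\sigma_{i,h}$. By Lemma~\ref{support}, it therefore meets $T(m)$ if and only if $F_i(m)$ is the last facet of a chain in the plane $x_{i-1}=h$. In that case the only common point is the tip $p_i(m)$, and the contact is flush and joins $F_i(m)$ to $G_{i,h}$. By the same lemma, this tip lies in no other $T(m')$. Together with Lemma~\ref{contacts} and the disjointness of the bars, this proves (S1) and (S2).

Any two elements of $M$ are connected within $M$ by steps $\pm(e_{i-1}-e_i)$, and each bar meets some $T(m)$. So the contact graph is connected. In the facet graph, the component of $G_{i,h}$ consists of $G_{i,h}$ and the chains in its plane. These chains are disjoint paths, each attached to $G_{i,h}$ by exactly one edge, so the component is a tree. The remaining three facets of each bar are isolated nodes. This proves (S3). It also shows that the facet graph has four components for each bar, whence $n(\CS_N)=16(2N+1)$.

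For the genus, note that $|M|=\binom{N+3}{3}$. The flush contacts correspond bijectively to the vertices of the tetrahedra $T(m)$: the vertex $p_i(m)$ touches $T(m+e_{i-1}-e_i)$ if $m_i>0$, and touches a bar if $m_i=0$. By Lemma~\ref{contacts}(b), the crossings correspond to the elements $m\in M$ with $m_0,m_2\geq1$. Thus
\[ k=\binom{N+3}{3}+8N+4,\qquad f=4\binom{N+3}{3},\qquad c=\binom{N+1}{3}, \]
and \eqref{ng} gives
\[ g(\CS_N)=3\binom{N+3}{3}+\binom{N+1}{3}-8N-3=\tfrac13(2N^3+9N^2-8N). \qedhere \]
\end{proof}

Lemmas~\ref{fusion} and~\ref{issystem} now yield our main result.

\begin{theorem}
\label{main}
For every $N\geq1$ there is a trivalent polyhedron in $\BE^3$ with $32N+16$ faces and genus
\[ g_N:=\tfrac13(2N^3+9N^2-8N). \]
\end{theorem}

Taking $N=\lfloor(n-16)/32\rfloor$ and comparing with Lemma~\ref{upper}, we obtain

\begin{corollary}
\label{max}
The largest genus of a polyhedron with at most $n$ faces lies between $(1-o(1))\,n^3/49152$ and $n^3/24$. The largest number of edges of such a polyhedron is also of order $n^3$.
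\end{corollary}

\section{Arbitrary genus}
\label{all}

It remains to fill the gaps between the numbers $g_N$. We do this by combining several of the systems $\CS_N$.

\begin{theorem}
\label{min}
The least number $n(g)$ of faces of a polyhedron of genus $g\geq1$ in $\BE^3$ satisfies
\[ (24g)^{1/3}<n(g)\leq 32\,(3g/2)^{1/3}+O(g^{2/9}). \]
In particular, $2.88\,g^{1/3}<n(g)<37\,g^{1/3}$ for all sufficiently large $g$.
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{upper}. For the upper bound, let $s(g)$ be the least value of $n(\CS)$ over all systems $\CS$ with $g(\CS)=g$. Such systems exist for every $g\geq0$: a single tetrahedron serves for $g=0$, and since $g_1=1$ we can apply Lemma~\ref{sum} to copies of $\CS_1$. By Lemma~\ref{fusion}, we have $n(g)\leq s(g)$.

Given $g\geq1$, let $N$ be the largest integer with $g_N\leq g$, and put $r:=g-g_N$. Since $g_N\geq\frac23N^3$, we have $N\leq(3g/2)^{1/3}$. Moreover,
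\[ r<g_{N+1}-g_N=2N^2+8N+1=O(g^{2/3}). \]
Lemmas~\ref{sum} and~\ref{issystem} give
\begin{equation}
\label{rec}
s(g)\leq 32\,(3g/2)^{1/3}+18+s(r).
\end{equation}
For large $g$ we have $r\leq g/8$, so induction on $g$ in \eqref{rec} shows that $s(g)=O(g^{1/3})$ for $g\geq1$. Hence $s(r)=O(g^{2/9})$, and a second use of \eqref{rec} completes the proof.
\end{proof}

Many faces of the polyhedra in Theorem~\ref{main} are parallel, but this is not essential. Each vertex is the intersection of three independent face planes. If all face planes are moved slightly, then the vertices move slightly, the faces remain planar, and the surface remains embedded. So the same bounds hold for polyhedra whose face planes are in general position.

On the other hand, overarching is essential, as the Heawood bound shows. In a trivalent polyhedron, distinct vertices belong to distinct triples of faces, so two faces share at most $(n-2)/2$ edges. For the polyhedra of Theorem~\ref{main} it follows that a fixed positive proportion of all triples of faces meet in a vertex, and that a fixed positive proportion of all pairs of faces share a number of edges which is linear in $n$.

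We have not tried to optimize the constants. We do not know whether $n(g)/g^{1/3}$ tends to a limit.

\end{document}
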